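\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp Tsallis entropy-power uncertainty relations for deformed Heisenberg algebras: the quadratic GUP and its coherent states as the extremal case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a one-parameter family of sharp uncertainty relations between the position variance and a Tsallis entropy power of momentum. They hold for pure and mixed states, in any dimension $D$, and for every algebra $[\hat x_j,\hat p_k]=i\hbar G_{jk}(\hat p)$ with commuting momenta and symmetric positive $G$. When the entropy is referred to the invariant phase-space measure, the lower bound is $D\hbar^2/4$, whatever the deformation. We determine all cases of equality: up to a change of momentum variables, the algebra must be that of the quadratic generalized uncertainty principle (GUP), with either sign of $\beta$, and the state must be its Tsallis coherent state. This corrects and extends the relations proposed by Jizba, Lambiase, Luciano and Petruzziello for $D=1$ and $\beta<0$, to which we give a counterexample. As applications, we strengthen the quadratic GUP by an explicit entropic factor, and we show that among all such algebras with a given number of states per unit volume the quadratic GUP has the smallest minimal length.
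\end{abstract}

\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest that Heisenberg's uncertainty relation is modified near the Planck scale~\cite{ACV,Maggiore,KMM}. The most widely studied modification is the quadratic generalized uncertainty principle (GUP). In $D$ dimensions it stems from the deformed commutation relation (DCR)
\be\label{quad}
[\hat x_j,\hat p_k]=i\hbar\,\delta_{jk}\,(1+\beta\hat p^2)\,,\qquad [\hat p_j,\hat p_k]=0\,,
\ee
and reads
\be\label{gup}
\Delta x\,\av{p^2}^{1/2}\ \geq\ \frac{D\hbar}{2}\left(1+\beta\av{p^2}\right).
\ee
Here $(\Delta x)^2=\sum_j(\Delta x_j)^2$, and the Planck mass has been absorbed into $\beta$. Positive $\beta$ gives a minimal length~\cite{KMM}, while negative $\beta$ gives a maximal momentum~\cite{JKS}.

Jizba, Lambiase, Luciano and Petruzziello~\cite{JLLP1,JLLP2} observed that the coherent states (CSs) saturating (\ref{gup}) are probability amplitudes of Tsallis distributions~\cite{Tsallis}. For $D=1$ and $\beta<0$ they also proposed entropy-power uncertainty relations (EPURs), with a state-independent bound that the same CSs should saturate. Their identification of the CSs has since been used for Kaniadakis statistics~\cite{LGC} and in a comparison of different notions of coherence~\cite{LBC}. Other entropic relations for the GUP were obtained in Refs.~\cite{Pedram,Rastegin,Abdel}. These are one-dimensional, and they rest on an auxiliary momentum that is Fourier conjugate to $\hat x$. For $D\geq2$ the coordinates in (\ref{quad}) do not commute, so no such momentum exists.

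As we shall see, the EPURs of Refs.~\cite{JLLP1,JLLP2} do not hold in the form given there. It is therefore an open question whether the GUP CSs are extremal for any uncertainty relation based on Tsallis entropy. We answer it affirmatively by proving that
\be\label{mainintro}
(\Delta x)^2\,\mathcal M_\alpha\ \geq\ \frac{D\hbar^2}{4}\,,\qquad 0\leq\alpha<\frac{D}{D-1}\,,
\ee
where $\mathcal M_\alpha$ is a Tsallis entropy power of momentum, referred to the invariant phase-space measure. The relation holds for (\ref{quad}) with either sign of $\beta$. It holds with the same constant when $(1+\beta p^2)\delta_{jk}$ is replaced by any symmetric positive matrix $G_{jk}(p)$. Within this large class, equality selects both the quadratic algebra and its CSs.

Some special cases of (\ref{mainintro}) are known in analysis. For $G=\id$ and $\alpha=1$ it is Stam's inequality~\cite{Stam}, whose R\'enyi versions for $G=\id$ are Gagliardo--Nirenberg inequalities~\cite{BR,WuYu}. For $D=1$ the substitution $dz=dp/G$ reduces it to an inequality of Sz.-Nagy~\cite{Nagy,DELL}. The limit $\alpha\to D/(D-1)$ follows from Serre's inequality for positive symmetric tensors~\cite{Serre,Pham}, and the case $\alpha=1$, $\det G\equiv1$ is the flat analogue of a result of Wang~\cite{Wang}. Our proof uses the mass-transport method of Refs.~\cite{CE,CNV}, together with Serre's idea of pairing a positive tensor with the Hessian of the transport potential. To our knowledge, the family (\ref{mainintro}) for general $G$ in $D\geq2$ and its equality cases are new, even for the algebra (\ref{quad}).

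Section~\ref{sec:cs} fixes the setting and defines $\mathcal M_\alpha$. Section~\ref{sec:nogo} shows why the earlier EPURs must be changed. In Sec.~\ref{sec:main} we prove (\ref{mainintro}) and find the cases of equality. Three applications follow in Sec.~\ref{sec:app}, and we conclude in Sec.~\ref{sec:conc}. Questions of regularity and operator domains are treated in three appendices.

\section{Coherent states and invariant entropy power}\label{sec:cs}

\subsection{Deformed algebras and admissible states}

Let $\Omega\subset\RR^D$ be an open set of momenta, and let $G(p)$ be a smooth field of real, symmetric, positive definite matrices on $\Omega$. On $L^2(\Omega,d^Dp)$ we represent $\hat p$ by multiplication and, summing over repeated indices, set
\be\label{rep}
\hat x_j=i\hbar\left(G_{jk}\,\partial_k+\tfrac12(\partial_kG_{jk})\right),\qquad [\hat x_j,\hat p_k]=i\hbar\,G_{jk}(\hat p)\,.
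\ee
For $G=(1+\beta p^2)\id$ on $\Omega=\{1+\beta p^2>0\}$ this is the representation used in Ref.~\cite{JLLP2}.

Let $\mathcal D$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\|\psi\|^2+\sum_j\|\hat x_j\psi\|^2)^{1/2}$. Since $G$ is invertible, $\mathcal D\subset H^1_{\rm loc}(\Omega)$. We call a density matrix $\varrho=\sum_n|\psi_n\rangle\langle\psi_n|$ \emph{admissible} if all $\psi_n\in\mathcal D$ and $\sum_{n,j}\|\hat x_j\psi_n\|^2<\infty$. For the quadratic GUP this includes every state with finite $\av{x^2}$ and $\av{p^2}$ (Appendix~\ref{app:dom}). We write
\be
\rho=\sum_n|\psi_n|^2,\qquad \av{F}=\int_{\rho>0}\rho F\,d^Dp\,,\qquad
(\Delta x)^2=\sum_{n,j}\|(\hat x_j-x_{0j})\psi_n\|^2,
\ee
where $x_0$ is the mean position. Mirror symmetry is not assumed.

\subsection{Coherent states for the quadratic GUP}

For $\gamma>0$, the solution of $(\hat p_j-i\gamma\hat x_j)\psi=0$ in the algebra (\ref{quad}) is~\cite{KMM,JLLP2}
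\be\label{cs}
\psi_*(p)\ \propto\ (1+\beta p^2)^{-\frac12-\frac1{2\ep}}\,,\qquad \ep=\beta\gamma\hbar\,.
\ee
Its square is a Tsallis distribution with $q=1+\ep/(1+\ep)$. It is convenient to use $y=p/\sqrt{\gamma\hbar}$ and to define
\be\label{ref}
W(y)=1+\ep y^2,\qquad Y=\int_{W>0}W^{-1/\ep}\,d^Dy\,,\qquad w_0=\frac{2}{2-D\ep}\,,\qquad t_0^2=\frac{Dw_0}{2}\,.
\ee
The integral $Y$ is a beta integral, with value
\be
Y=\Big(\frac{\pi}{\ep}\Big)^{D/2}\frac{\Gamma(1/\ep-D/2)}{\Gamma(1/\ep)}\quad(0<\ep<2/D),\qquad
Y=\Big(\frac{\pi}{|\ep|}\Big)^{D/2}\frac{\Gamma(1+1/|\ep|)}{\Gamma(1+1/|\ep|+D/2)}\quad(\ep<0).
\ee
Integrating the divergence of $yW^{-1/\ep}$ gives $D\av{W}=2\av{y^2}$ in the CS. Hence $\av{W}=w_0=1+\ep t_0^2$ and $\av{y^2}=t_0^2$, and the normalized density of $y$ is
\be\label{sigma}
\sigma(y)=\frac{w_0}{Y}\,W(y)^{-1-1/\ep}\qquad\text{on }\{W>0\}\,.
\ee
Since $\hat x\psi_*=-ip\,\psi_*/\gamma$, we also have
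\be\label{csmom}
\av{p^2}_*=\gamma\hbar\,t_0^2\,,\qquad(\Delta x)_*^2=\hbar\,t_0^2/\gamma\,,
\ee
so that (\ref{gup}) is saturated. At $\ep=0$ all formulas are read as limits, with $\sigma=\pi^{-D/2}e^{-y^2}$.

For $\beta>0$, $(\Delta x)_*$ is smallest at $\ep=1/D$, where it equals $D\hbar\sqrt\beta$. The CSs with $\ep>1/D$ have both a larger $\Delta x$ and a larger $\av{p^2}$ than this state, so they are not on the optimal trade-off curve (cf.\ Ref.~\cite{Abdel}). We therefore consider $-\infty<\ep\leq1/D$.

\subsection{Tsallis entropy power for the invariant measure}

Classically, $x_j=G_{jk}\xi_k$ with $\xi$ canonically conjugate to $p$. The Liouville measure is thus $d^Dx\,d\nu$, where
\be
d\nu=\frac{d^Dp}{\det G(p)}\,.
\ee
For (\ref{quad}) this is the density of states of Chang \emph{et al.}~\cite{Chang}. The momentum density with respect to $\nu$ is $u=\rho\det G$. Its Tsallis and R\'enyi entropies are
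\be\label{ent}
\mathcal S_\alpha=\frac{\av{u^{\alpha-1}}-1}{1-\alpha}\,,\qquad
\HH_\alpha=\frac{\ln\av{u^{\alpha-1}}}{1-\alpha}\,,
\ee
with $\mathcal S_1=\HH_1=-\av{\ln u}$. We tie $\alpha$ to $\ep$ by
\be\label{alpha}
\frac1{\alpha-1}=D-1-\frac1\ep=D+\frac1{1-q}\,,\qquad\text{i.e.,}\qquad \ep=\frac{1-\alpha}{D-(D-1)\alpha}\,.
\ee
As $\ep$ decreases from $1/D$ to $-\infty$, $\alpha$ increases from $0$ to $D/(D-1)$ (to $\infty$ if $D=1$). We define the entropy power as
\be\label{ep}
\mathcal M_\alpha=\frac{[\exp_\alpha\mathcal S_\alpha]^{2/D}}{C_\alpha}=\frac{e^{2\HH_\alpha/D}}{C_\alpha}\,,\qquad
C_\alpha=2\,Y^{2/D}\,w_0^{\frac{2}{D\ep}-1},
\ee
where $\exp_\alpha z=[1+(1-\alpha)z]^{1/(1-\alpha)}$. The number $C_\alpha$ depends only on $\alpha$ and $D$, and $C_1=2\pi e$ is Shannon's normalization.

The choice (\ref{alpha}) makes $u^{\alpha-1}$ proportional to $1+\beta p^2$ in the CS. Indeed, $u_*=(\gamma\hbar)^{-D/2}(w_0/Y)\,W^{1/(\alpha-1)}$, which gives $e^{\HH_\alpha^*}=(\gamma\hbar)^{D/2}\,Y\,w_0^{1/\ep-D}$. Together with (\ref{csmom}) this yields
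\be\label{cssat}
(\Delta x)_*^2\,\mathcal M_\alpha^*=\frac{D\hbar^2}{4}\,.
\ee

\section{Obstructions to relations between two entropy powers}\label{sec:nogo}

In this section we take $D=1$ and $\beta<0$, in units with $\hbar=|\beta|=1$. The substitution $p=\tanh z$, $\bar\psi(z)=\psi(\tanh z)/\cosh z$ is unitary and turns $\hat x$ into $i\,d/dz$. The position wave function is therefore the Fourier transform of $\bar\psi$, while $d\nu=dz$ and $u=|\bar\psi|^2$. We denote by $R_a$ the ordinary R\'enyi entropy of order $a$, referred to Lebesgue measure.

\subsection{The choice of measure}

Each entropy power in Refs.~\cite{JLLP1,JLLP2} is a constant times $e^{2R}$. The EPURs of Sec.~IV\,C of Ref.~\cite{JLLP2} thus assert that $R_a(x)+R_b(p)$ is bounded from below for certain pairs $(a,b)$.

Let $\chi$ be smooth, real, even, normalized and supported in $[-1,1]$. For $L>1$ consider the mirror-symmetric states
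\be
\bar\psi_L(z)=\frac{\chi(z-L)+\chi(z+L)}{\sqrt2}\,.
\ee
The position density is $2\cos^2(Lx)|\hat\chi(x)|^2\leq2|\hat\chi(x)|^2$, where $\hat\chi$ is a Schwartz function. Hence $R_a(x)$ is bounded above uniformly in $L$ for $0<a<1$. Since $R_a$ decreases with $a$, the same holds for all $a>0$. The momentum density is supported on a set of length at most $2[1-\tanh(L-1)]\leq4e^{-2(L-1)}$, and $R_b(p)$ cannot exceed the logarithm of this length. Consequently,
\be\label{counter}
R_a(x)+R_b(p)\ \to\ -\infty\qquad(L\to\infty)\qquad\text{for all }a,b>0\,.
\ee
The product of the two entropy powers has infimum zero, and the proposed EPURs fail. The reason is that the Beckner--Babenko inequality~\cite{Beckner} controls the norms of $\bar\psi(z)$, which differ from those of $\psi(p)$ except in $L^2$.

Note that $\Delta x=\|\chi'\|$ does not depend on $L$. So, for $\beta<0$, even the position variance gives no lower bound on $R_b(p)$. This is why we refer the entropy to $\nu$.

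\subsection{The position entropy}

With $\HH_b$ in place of $R_b(p)$, the Beckner--Babenko inequality does give valid relations, as in Refs.~\cite{Pedram,Rastegin}. However, for exponents strictly between $1$ and $2$ its only extremals are Gaussians~\cite{Lieb}, whereas $\bar\psi_*\propto(\cosh z)^{-s}$ with $s=1/|\ep|$. Changing the indices does not help:

\emph{For $0<a<\infty$, $1/2<b<\infty$ and $B\in\RR$, no CS is a stationary point of $R_a(x)+B\,\HH_b$.}

To see this, recall that the position wave function of the CS is proportional to~\cite{JLLP2}
\be\label{phi}
\phi_s(x)=\int\frac{e^{ixz}\,dz}{\cosh^s z}=\frac{2^{s-1}}{\Gamma(s)}\,\Gamma\Big(\frac{s+ix}2\Big)\Gamma\Big(\frac{s-ix}2\Big)\ \sim\ \frac{2\pi}{\Gamma(s)}\,|x|^{s-1}e^{-\pi|x|/2}.
\ee
Vary $\bar\psi_*$ in the direction $e^{-(z-\tau)^2}+e^{-(z+\tau)^2}$ and renormalize. The ratio of this variation to the wave function is bounded in both representations, so we may differentiate under the integrals. By Parseval's identity, stationarity means that
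\be
\int\left[h(x)-c_1\phi_s(x)-c_2k(x)\right]e^{-x^2/4}\cos(\tau x)\,dx=0\qquad\text{for all }\tau\,,
\ee
with constants $c_1,c_2$. Here $h=\phi_s^{2a-1}$ (or $\phi_s\ln\phi_s$ if $a=1$) and $k=\phi_{(2b-1)s}$ (or $\partial_s\phi_s$ if $b=1$). The bracket is even, so it vanishes, and $h/\phi_s=c_1+c_2k/\phi_s$.

By Stirling's formula, the right-hand side either vanishes identically or behaves at infinity like a power of $|x|$ or like $\ln|x|$. For $a\neq1$ the left-hand side is positive and grows or decays exponentially, which is a contradiction. For $a=1$ the equation says that $\ln\phi_s$ extends to a meromorphic function on $\mathbb C$. Then $\phi_s'/\phi_s$ would have no residues, but $\phi_s$ has a pole at $x=is$. This proves the claim, and it is why we measure position by its variance.

\section{Sharp Tsallis entropy-power uncertainty relations}\label{sec:main}

Our main result consists of the following three statements.

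\emph{(I) Let $D\geq1$ and $0\leq\alpha<D/(D-1)$. For every algebra (\ref{rep}) and every admissible state,}
\be\label{main}
(\Delta x)^2\,\mathcal M_\alpha\ \geq\ \frac{D\hbar^2}{4}\,.
\ee

\emph{(II) Equality holds if and only if there are an open set $O\subset\Omega$ with $\int_O\rho=1$, a smooth injective map $P:O\to\RR^D$, and constants $\beta'\in\RR$, $\gamma>0$ with $\beta'\gamma\hbar=\ep$, such that on $O$}
\be\label{rigid}
[\hat x_j,P_k]=i\hbar\,\delta_{jk}(1+\beta'P^2)\,,\qquad 1+\beta'P^2>0\,,\qquad
[P_j-i\gamma(\hat x_j-x_{0j})]\psi_n=0\ \ \text{for all }n\,,
\ee
\emph{and $P$ has the Tsallis distribution of the CS (\ref{cs}) with parameters $\beta',\gamma$.}

\emph{(III) For the quadratic GUP with $\beta\neq0$ and $D\geq2$, equality holds if and only if $\ep$ has the sign of $\beta$ and $\varrho$ is the pure CS (\ref{cs}) with $\gamma=\ep/(\beta\hbar)$.}

\subsection{Robertson inequality for transported momenta}

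The idea is to apply Robertson's inequality to $\hat x$ and to a function $T(\hat p)$ adapted to the state. We use the following theorem of Brenier and McCann~\cite{Brenier,McCann1,McCann2}. For any two probability densities $f,g$ on $\RR^D$ there is a convex function $\Phi:\RR^D\to(-\infty,\infty]$ whose gradient $T=\nabla\Phi$ maps the measure $f\,d^Dp$ to $g\,d^Dy$. The density $f$ is carried by the interior $U$ of $\{\Phi<\infty\}$, and
\be\label{MA}
f=g(T)\,\det K\qquad f\text{-almost everywhere.}
\ee
Here $K\geq0$ is the density of the absolutely continuous part of the distributional Hessian of $\Phi$ on $U$.

Formally, $\sum_j[\hat x_j,T_j]=i\hbar\tr(GK)$. In Appendix~\ref{app:rob} we prove that, for any convex $\Phi$ with $\int_U\rho=1$ and $0<t^2\equiv\av{|T|^2}<\infty$,
\be\label{rob}
\hbar\,\av{\tr(GK)}\ \leq\ 2t\,\Delta x\,.
\ee
We also show there that equality in (\ref{rob}) requires
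\be\label{robeq}
(\hat x_j-x_{0j})\psi_n=-ic\,T_j\psi_n\qquad\text{for all }j,n\,,\qquad c=\Delta x/t\,.
\ee

Now set $\lambda=(\det G\,\det K)^{1/D}$. The arithmetic--geometric mean inequality for the eigenvalues of $G^{1/2}KG^{1/2}$ gives $\tr(GK)\geq D\lambda$, with equality only if $GK=\lambda\id$. Therefore
\be\label{key}
\Delta x\ \geq\ \frac{D\hbar}{2t}\,\av{\lambda}\,.
\ee
In view of (\ref{ref}) and (\ref{ep}), the relation (\ref{main}) is equivalent to
\be\label{goal}
\Delta x\;e^{\HH_\alpha/D}\ \geq\ \frac{D\hbar}{2t_0}\,Y^{1/D}\,w_0^{1/(D\ep)}\,.
\ee
It remains to choose $f$ and $g$ so that (\ref{key}) implies (\ref{goal}). We do this separately for the two signs of $\ep$. Throughout, $G$ is arbitrary, $\ep$ is just the number (\ref{alpha}), and $W$ stands for $W(T(p))$.

\subsection{Non-negative $\ep$ case}

Here $0\leq\alpha\leq1$. We take $f=\rho$ and $g=\sigma$, so that $t=t_0$ and $\av W=w_0$. Equation (\ref{MA}) gives $\lambda^D=u/\sigma(T)>0$. In particular, (\ref{key}) shows that $\Delta x>0$, so we may assume $\HH_\alpha<\infty$.

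For $\ep>0$, let $\theta=D\ep/(1+\ep)$. Then $0<\theta<1$, and $\theta/D=(1-\alpha)(1-\theta)$ by (\ref{alpha}). Solving $\lambda^D=u/\sigma(T)$ for $W$, we find
\be\label{Wpos}
(Y/w_0)^{\theta/D}\,W=\lambda^\theta\,\big(u^{\alpha-1}\big)^{1-\theta}.
\ee
Taking the mean and using H\"older's inequality,
\be
(Y/w_0)^{\theta/D}\,w_0\ \leq\ \av\lambda^\theta\,\av{u^{\alpha-1}}^{1-\theta}=\big(\av\lambda\,e^{\HH_\alpha/D}\big)^\theta.
\ee
Since $1/\theta-1/D=1/(D\ep)$, this reads $\av\lambda\,e^{\HH_\alpha/D}\geq Y^{1/D}w_0^{1/(D\ep)}$. Inserting it in (\ref{key}) gives (\ref{goal}). Equality in H\"older's inequality requires $\lambda\propto u^{\alpha-1}$, and then (\ref{Wpos}) gives $\lambda\propto W$.

For $\ep=0$ we have $D\ln\lambda=\ln u+\frac D2\ln\pi+|T|^2$. Because $\av\lambda<\infty$, the positive part of $\ln u$ has finite mean, so $\HH_1$ is well defined. Jensen's inequality gives
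\be
\av\lambda\ \geq\ e^{\av{\ln\lambda}}=\sqrt{\pi e}\;e^{-\HH_1/D},
\ee
which with (\ref{key}) is again (\ref{goal}). Equality requires $\lambda$ to be constant, that is, $\lambda\propto W\equiv1$.

\subsection{Negative $\ep$ case}

Here $1<\alpha<D/(D-1)$. This time we transport the \emph{escort} distribution of the state. Put $m=\min(u,\Lambda)^{\alpha-1}$ with a cutoff $\Lambda>0$, and take
\be
f=\frac{\rho\,m}{\av m}\,,\qquad g(y)=\frac{W(y)^{-1/\ep}}{Y}\quad\text{on }\{W>0\}\,.
\ee
The densities $f$ and $\rho$ have the same null sets. Hence (\ref{key}) applies, with $0<t<|\ep|^{-1/2}$ and $\av W=1+\ep t^2$. Equation (\ref{MA}) gives $\lambda^D=Y\,u\,m\,W^{1/\ep}/\av m$. By (\ref{alpha}) we have $u\geq m^{D-1-1/\ep}$. With $\omega=-1/(D\ep)>0$ it follows that
\be\label{lamneg}
\lambda\ \geq\ \big(Y/\av m\big)^{1/D}\,m^{1+\omega}\,W^{-\omega}.
\ee
H\"older's inequality yields
\be\label{holneg}
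\av m^{1+\omega}\ \leq\ \av{m^{1+\omega}W^{-\omega}}\,\av W^{\omega}.
\ee
Since $1+\omega-1/D=1/[D(\alpha-1)]$, Eqs.~(\ref{key}), (\ref{lamneg}) and (\ref{holneg}) combine into
\be\label{neg}
\Delta x\ \geq\ \frac{D\hbar}{2}\,Y^{1/D}\,\av m^{\frac1{D(\alpha-1)}}\,\frac{(1+\ep t^2)^{1/(D\ep)}}{t}\,.
\ee
The last factor diverges at both ends of the range of $t$. Its only critical point is at $2t^2=D(1+\ep t^2)$, that is, at $t=t_0$. We may therefore replace $t$ by $t_0$ and let $\Lambda\to\infty$. By monotone convergence, $\av{u^{\alpha-1}}$ is finite and (\ref{goal}) holds. This completes the proof of (I).

Now that $\av{u^{\alpha-1}}$ is known to be finite, we can repeat the argument with $m=u^{\alpha-1}$, for which (\ref{lamneg}) is an identity. Equality in (\ref{goal}) then requires $t=t_0$ and, from (\ref{holneg}), $u^{\alpha-1}\propto W$. It follows that $\lambda\propto W$. It also follows that $\rho\propto f/W$, so that $T$ maps $\rho$ to $\sigma$.

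\subsection{Saturating algebras and states}

Suppose that (\ref{main}) is saturated. In each case above, $T$ then maps $\rho$ to $\sigma$, equality holds in (\ref{rob}), and
\be\label{eqcond}
GK=\kappa\,W(T)\,\id\qquad\rho\text{-almost everywhere}
\ee
for some constant $\kappa>0$. Equality in (\ref{rob}) reads $D\hbar\kappa w_0=2ct_0^2$, so $c=\hbar\kappa$ in (\ref{robeq}). In Appendix~\ref{app:reg} we show that there is an open set $O$ carrying $\rho$ on which $T$ is smooth and injective, with $\nabla T=K$ and $W(T)>0$. We now set
\be
P=T/\kappa\,,\qquad\beta'=\ep\kappa^2,\qquad\gamma=1/(\hbar\kappa^2)\,.
\ee
Since $[\hat x_j,P_k]=i\hbar\,G_{jl}\partial_lP_k$, Eqs.~(\ref{eqcond}) and (\ref{robeq}) become (\ref{rigid}). Moreover $P=\sqrt{\gamma\hbar}\,T$ has the distribution of the CS.

Conversely, assume the conditions in (II). The commutator gives $\det G\,\det\nabla P=(1+\beta'P^2)^D$, so $P$ maps $\nu|_O$ to the invariant measure of the quadratic GUP on $P(O)$. Hence $\HH_\alpha$ has its CS value. So does $\Delta x=\av{P^2}^{1/2}/\gamma$, and equality follows from (\ref{cssat}). This proves (II).

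Next, let $D\geq2$ and $G=w(p)\id$. Then (\ref{rigid}) says that $\partial_jP_k=\mu(p)\delta_{jk}$ with $\mu>0$. For $k\neq j$ (no sum) we get $\partial_j\mu=\partial_j\partial_kP_k=\partial_k\partial_jP_k=0$. On each component of $O$ we thus have $P=\mu p+b$ with constants $\mu$ and $b$, and
\be\label{wquad}
\mu\,w(p)=1+\beta'|\mu p+b|^2.
\ee
A scalar deformation can therefore saturate (\ref{main}) only if it is quadratic wherever the state is supported.

If $w=1+\beta p^2$ with $\beta\neq0$, comparison of coefficients in (\ref{wquad}) gives $b=0$, $\mu=1$ and $\beta'=\beta$. So $P=p$ and $\rho=|\psi_*|^2$, and $O$ has full measure in $\Omega$. Writing $\psi_n=h_n\psi_*$, the last condition in (\ref{rigid}) becomes $i\hbar w\nabla h_n=x_0h_n$ on $\Omega$. Thus $h_n$ is smooth, and equality of its mixed derivatives gives $(x_{0j}p_k-x_{0k}p_j)h_n=0$. This forces $x_0=0$, so every $h_n$ is constant. Together with (\ref{cssat}), this proves (III).

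\subsection{Range of the entropic index}

For $D\geq2$, no positive bound independent of $G$ exists when $\alpha>D/(D-1)$. To see this, take a real $\chi\in C_c^\infty(\RR^D)$ equal to $1$ on the unit ball. Let $G=w_N\id$, where $w_N\geq1$ is smooth, equals $1$ for $|p|\geq1$, and equals $N$ for $|p|\leq1/2$. For $\psi=\chi/\sqrt{w_N}$ we have $\hat x\psi=i\hbar\nabla\chi$, and $\|\psi\|$ stays between two positive constants. After normalization, $\Delta x$ is therefore bounded, while
\be
\av{u^{\alpha-1}}\ \geq\ \text{const}\times N^{(D-1)(\alpha-1)-1}\ \to\ \infty\,.
\ee
Hence $(\Delta x)^2e^{2\HH_\alpha/D}\to0$. Apart from Serre's endpoint, the indices supplied by the CSs through (\ref{alpha}) are thus exactly the non-negative indices for which a universal bound exists.

\section{Applications}\label{sec:app}

\subsection{Entropic refinement of the GUP}

Consider the quadratic GUP with $\beta\neq0$, and an admissible state with $\beta\av{p^2}\leq1$. This is no restriction when $\beta<0$. By (\ref{csmom}), the CS with the same $\av{p^2}$ has
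\be
\ep=\frac{2\beta\av{p^2}}{D\,(1+\beta\av{p^2})}\ \leq\ \frac1D\,,
\ee
and we take the corresponding $\alpha$. Equations (\ref{main}) and (\ref{cssat}) give $\Delta x\,e^{\HH_\alpha/D}\geq(\Delta x)_*\,e^{\HH_\alpha^*/D}$. Since the CS saturates (\ref{gup}), we obtain
\be\label{refined}
\Delta x\,\av{p^2}^{1/2}\ \geq\ \frac{D\hbar}2\left(1+\beta\av{p^2}\right)\exp\left(\frac{\HH_\alpha^*-\HH_\alpha}{D}\right).
\ee

The new factor is at least $1$. For $\alpha=0$ this is clear, because the CS has full support. For $\alpha>0$, concavity gives
\be
\frac{u^\alpha-u_*^\alpha}{1-\alpha}\ \leq\ \frac{\alpha}{1-\alpha}\,u_*^{\alpha-1}(u-u_*)\,.
\ee
The $\nu$-integral of the right-hand side vanishes, since $u_*^{\alpha-1}\propto1+\beta p^2$ and both states have the same $\av{p^2}$. So $\HH_\alpha\leq\HH^*_\alpha$, with equality only if $u=u_*$.

For $\alpha>0$, (\ref{refined}) is therefore strictly stronger than (\ref{gup}) unless the momentum distribution is exactly that of the CS. The gain can be arbitrarily large: if the momenta concentrate on a thin shell at fixed $\av{p^2}$, then $\HH_\alpha\leq\HH_0\to-\infty$. Read in the other direction, (\ref{refined}) says that a state which saturates the GUP up to a factor $1+\delta$ has an entropy within $D\ln(1+\delta)$ of the maximum.

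\subsection{Ordinary Tsallis entropy power for positive $\beta$}

For $\beta>0$ we can also obtain a sharp relation for the entropy power $M^T_{2-q}$ of Ref.~\cite{JLLP2}, which is referred to $d^Dp$. Fix a CS with $0<\ep<1/D$ and put $r=2-q=1/(1+\ep)$. Then $1-\alpha/r=D\ep(1-\alpha)>0$, and H\"older's inequality gives, for any state,
\be
\av{u^{\alpha-1}}=\int\rho^\alpha(1+\beta p^2)^{-D(1-\alpha)}d^Dp\ \leq\
\Big(\int\rho^r\,d^Dp\Big)^{\alpha/r}\Big(\int(1+\beta p^2)^{-1/\ep}d^Dp\Big)^{1-\alpha/r}.
\ee
The CS gives equality, because $\rho_*^r\propto(1+\beta p^2)^{-1/\ep}$. Dividing by the CS values and using $\alpha\ep/(1-\alpha)=1-D\ep$, we find
\be
\HH_\alpha-\HH_\alpha^*\ \leq\ (1-D\ep)\,[R_r(p)-R_r^*(p)]\,.
\ee
By definition, $M^T_r$ is proportional to $e^{2R_r/D}$, and in the CS it equals the variance per component, $\gamma\hbar/(2-D\ep)$. So (\ref{main}) implies, for all admissible states,
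\be\label{flat}
(\Delta x)^2\,\big(M^T_{2-q}\big)^{1-D\ep}\ \geq\ \frac{D}{\gamma^2}\left(\frac{\gamma\hbar}{2-D\ep}\right)^{2-D\ep},\qquad\gamma=\frac{\ep}{\beta\hbar}\,,
\ee
with equality for the CS. The ordinary entropy power thus obeys a sharp relation for $\beta>0$, in contrast with the case $\beta<0$ of Sec.~\ref{sec:nogo}.

\subsection{Minimal length and the number of states}

Let $\mathcal V=\int_\Omega d^Dp/\det G$, so that $\mathcal V/(2\pi\hbar)^D$ is the semiclassical number of states per unit spatial volume. At $\alpha=0$ we have $e^{\HH_0}\leq\mathcal V$, $\ep=1/D$ and $C_0=4Dv_D^{2/D}$, where $v_D=\pi^{D/2}\Gamma(D/2)/\Gamma(D)$. Relation (\ref{main}) then gives
\be\label{minlen}
\Delta x\ \geq\ D\hbar\left(\frac{v_D}{\mathcal V}\right)^{1/D}.
\ee
Every algebra (\ref{rep}) with finite $\mathcal V$ therefore has a minimal length, whether or not it is isotropic and whether or not its coordinates commute. For the quadratic GUP with $\beta>0$ we have $\mathcal V=v_D\beta^{-D/2}$, and the bound $D\hbar\sqrt\beta$ is attained. \emph{At given $\mathcal V$, the quadratic GUP thus has the smallest possible minimal length.} By (II), any algebra that attains the bound is the quadratic one in other momentum variables, on an open set of full measure.

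For $D=1$, Eq.~(\ref{minlen}) is the known formula $\Delta x\geq\pi\hbar/\mathcal V$~\cite{MNT,Abdel}. For isotropic algebras in higher dimensions, Bosso, Petruzziello and Wagner~\cite{BPW} obtained the minimal uncertainty of a single coordinate. As a comparison, take $G=e^{\beta p^2}\id$~\cite{Nouicer} with $D=3$. Their value $\hbar\sqrt{\pi\beta}$ per coordinate gives $\Delta x\geq\hbar\sqrt{3\pi\beta}\approx3.07\,\hbar\sqrt\beta$. The usual Robertson inequality, combined with Jensen's, gives $\frac32\hbar\sqrt{2e\beta}\approx3.50\,\hbar\sqrt\beta$. With $\mathcal V=(\pi/3\beta)^{3/2}$, Eq.~(\ref{minlen}) gives
\be
\Delta x\ \geq\ 3\hbar\,(\pi^2/4)^{1/3}\sqrt{3\beta/\pi}\ \approx\ 3.96\,\hbar\sqrt\beta\,.
\ee

\section{Discussion and Conclusions}\label{sec:conc}

We have shown that the link between the GUP and Tsallis entropy put forward in Refs.~\cite{JLLP1,JLLP2} can be turned into a sharp uncertainty relation. Two changes are needed: the entropy is referred to the invariant measure, and position is measured by its variance. The resulting relation has the following features.
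\begin{itemize}
\item It covers both signs of $\beta$, all dimensions and mixed states, and its bound depends on neither the state nor the deformation.
\item It implies the GUP whenever $\beta\av{p^2}\leq1$, and improves it by the factor in (\ref{refined}).
\item It singles out the quadratic DCR. This algebra is usually motivated as the first term of an expansion in the momentum. Here it appears, together with the Tsallis amplitudes, as the solution of an extremal problem over all algebras (\ref{rep}).
\end{itemize}

Our results concern kinematics, and we draw no conclusions about the cosmological applications of Ref.~\cite{JLLP2}. The proof uses commuting momenta and the symmetry and positivity of $G$. The constant in (\ref{main}) is optimal over this class, and it is optimal for the quadratic GUP whenever $\ep$ has the sign of $\beta$. For a fixed algebra of another kind a larger constant may hold, and finding it remains open.

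\appendix

\section{Proof of the Robertson inequality (\ref{rob})}\label{app:rob}

For $\psi\in H^1_{\rm loc}(\Omega)$, the representation (\ref{rep}) gives
\be\label{div}
\hbar\,\partial_k\big(G_{jk}|\psi|^2\big)=2\,{\rm Im}\big[\psi^*(\hat x_j-x_{0j})\psi\big]\,.
\ee
For a real vector field $V$ with $\av{|V|^2}<\infty$, define
\be\label{J}
J[V]=2\,{\rm Re}\sum_{n,j}\big\langle-iV_j\psi_n\big|(\hat x_j-x_{0j})\psi_n\big\rangle\,,\qquad|J[V]|\ \leq\ 2\,\Delta x\,\av{|V|^2}^{1/2}.
\ee
The bound is the Cauchy--Schwarz inequality.

First let $F$ be smooth and convex on $\RR^D$, with bounded gradient. For $\psi\in C_c^\infty(\Omega)$, multiplying (\ref{div}) by $\partial_jF$ and integrating by parts gives
\be
\hbar\int|\psi|^2\tr(G\nabla^2F)\,d^Dp=2\,{\rm Re}\sum_j\big\langle-i(\partial_jF)\psi\big|(\hat x_j-x_{0j})\psi\big\rangle\,.
\ee
The right-hand side is continuous on $\mathcal D$, and the integrand on the left is non-negative. By Fatou's lemma, the relation holds with ``$\leq$'' for all $\psi\in\mathcal D$. Summing over $n$, we get
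\be\label{smooth}
\hbar\,\av{\tr(G\nabla^2F)}\ \leq\ J[\nabla F]\,.
\ee

Now let $\Phi$ be as in (\ref{rob}). Its Hessian on $U$ is a measure $K\,d^Dp+dK_{\rm s}$, where $K_{\rm s}$ is singular and both parts are positive semidefinite. For large $R$, the function
\be
\Phi_R(p)=\inf_y\big[\Phi(y)+R|p-y|\big]
\ee
is finite, convex and $R$-Lipschitz on $\RR^D$. It satisfies $\Phi_R\leq\Phi$, with equality wherever $\Phi$ has a subgradient of norm at most $R$. This has two consequences. First, $\Phi_R=\Phi$ on any given open set $U'$ with compact closure in $U$, once $R$ is large. Second, almost everywhere in $U$ we have $\nabla\Phi_R=T$ if $|T|\leq R$, and $|\nabla\Phi_R|\leq R<|T|$ otherwise. By dominated convergence, $J[\nabla\Phi_R]\to J[T]$.

Apply (\ref{smooth}) to standard mollifications $F$ of $\Phi_R$. As their width tends to zero, $\nabla F\to\nabla\Phi_R$ boundedly and almost everywhere. On $U'$, $\nabla^2F$ converges to $K$ almost everywhere, and to $K\,d^Dp+dK_{\rm s}$ weakly as a measure. Let $\eta\in C_c(\Omega\cap U')$ satisfy $0\leq\eta\leq\rho$ almost everywhere, and split $\rho=(\rho-\eta)+\eta$. Fatou's lemma for the first part and weak convergence for the second give
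\be
\hbar\int_{\Omega\cap U'}\rho\,\tr(GK)\,d^Dp+\hbar\int\eta\,\tr(G\,dK_{\rm s})\ \leq\ J[\nabla\Phi_R]\,.
\ee
Letting $R\to\infty$ and then $U'\uparrow U$, we conclude that
\be\label{robfull}
\hbar\,\av{\tr(GK)}+\hbar\int\eta\,\tr(G\,dK_{\rm s})\ \leq\ J[T]\ \leq\ 2t\,\Delta x\,.
\ee

With $\eta=0$ this is (\ref{rob}). If equality holds in (\ref{rob}), then the Cauchy--Schwarz inequality in (\ref{J}) is saturated, which is (\ref{robeq}). In that case (\ref{robfull}) also shows that $K_{\rm s}=0$ on every open subset of $\Omega\cap U$ on which $\rho$ is continuous and positive.

\section{Regularity of the saturating map}\label{app:reg}

Assume equality in (\ref{main}). Admissibility gives $\rho\in W^{1,1}_{\rm loc}(\Omega)$, and Eqs.~(\ref{robeq}) and (\ref{div}) give
\be
\hbar\,\partial_k(G_{jk}\rho)=-2c\,T_j\,\rho\,.
\ee
The gradient of a convex function is locally bounded on $U$. Hence $|\nabla\rho|\leq A\rho$ on $\Omega\cap U$, with $A$ locally bounded, and $\ln(\rho+\delta)$ is locally Lipschitz uniformly in $\delta>0$. On each component of $\Omega\cap U$, the density $\rho$ is therefore either identically zero, or continuous and strictly positive. Let $O$ be the union of the components of the second kind. It is open, and $\int_O\rho=1$.

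By Appendix~\ref{app:rob}, $K_{\rm s}=0$ on $O$. So (\ref{eqcond}) gives
\be
\nabla T=\kappa\,(1+\ep|T|^2)\,G^{-1}
\ee
in the sense of distributions on $O$. The right-hand side is locally bounded, so $T$ is locally Lipschitz. Iterating, $T$ is smooth.

For $\ep\geq0$ it is clear that $W(T)>0$. For $\ep<0$ we found that $W(T)$ is a positive multiple of $u^{\alpha-1}$ almost everywhere. Both functions are continuous on $O$, so again $W(T)>0$ there. Thus $\nabla^2\Phi$ is positive definite on $O$. If $T(p)=T(p')$ for two distinct points of $O$, convexity would make $\Phi$ affine on the segment joining them. This contradicts $\nabla^2\Phi(p)>0$, so $T$ is injective on $O$.

\section{Admissible states for the quadratic GUP}\label{app:dom}

Let $w=1+\beta p^2$. Suppose that $\psi$, $p_j\psi$ and the distributions $\hat x_j\psi$ all belong to $L^2(\Omega)$. We show that $\psi\in\mathcal D$.

Let $\zeta$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\zeta_R=\zeta(|p|/R)$ for $\beta\geq0$, and $\zeta_R=\zeta\big({\rm arctanh}(\sqrt{|\beta|}\,|p|)/R\big)$ for $\beta<0$. Then
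\be
\hat x(\zeta_R\psi)=\zeta_R\,\hat x\psi+i\hbar\,w\,(\nabla\zeta_R)\,\psi\,.
\ee
For $\beta\geq0$ and $R\geq1$, the function $w|\nabla\zeta_R|$ is at most a constant times $1+|p|$, and it vanishes for $|p|<R$. For $\beta<0$ it is at most a constant times $1/R$. In both cases the last term tends to zero in $L^2$, so $\zeta_R\psi\to\psi$ in the norm of $\mathcal D$. Each $\zeta_R\psi$ is an $H^1$ function with compact support in $\Omega$, and so lies in $\mathcal D$ by mollification. Hence $\psi\in\mathcal D$. In particular, all CSs with $\ep<2/D$ are admissible.

\end{document}
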